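# A short proof that the autonomous norm on Ham(T²) is unbounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenbursky, Kędra and Shelukhin proved that the autonomous norm on the group of Hamiltonian diffeomorphisms of the torus is unbounded. We give a short, self-contained proof. It counts one four-letter pattern in the relative motion of two points. The reason it works is that a left–right arc and a top–bottom arc in a square must meet. For an explicit product $g$ of four shears we obtain $n/25\le\|g^n\|\le 4n$.

## 1. Introduction

Let $T=\mathbb R^2/\mathbb Z^2$, with its standard area form. A Hamiltonian diffeomorphism is *autonomous* if it is the time-one map of the Hamiltonian flow of a smooth function $H\colon T\to\mathbb R$. The *autonomous norm* $\|f\|$ of $f\in\operatorname{Ham}(T)$ is the least number of autonomous diffeomorphisms whose product is $f$.

Put $\varepsilon=10^{-4}$ and choose a smooth function $u\colon\mathbb R/\mathbb Z\to[-\frac12,\frac12]$ with
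$$u(t+\tfrac12)=-u(t),\qquad u=\tfrac12\ \text{ on }[\varepsilon,\tfrac12-\varepsilon].$$
Since $u$ has mean zero, it has a periodic primitive. Hence the shears
$$\alpha_t(x_1,x_2)=(x_1+tu(x_2),\,x_2),\qquad \beta_t(x_1,x_2)=(x_1,\,x_2+tu(x_1))$$
are autonomous. Let $g=\beta_1\circ\alpha_1\circ\beta_2\circ\alpha_2$.

**Theorem.** *For every $n\ge1$ we have $n/25\le\|g^n\|\le4n$. In particular, the autonomous norm on $\operatorname{Ham}(T)$ is unbounded.*

### Previous proofs

Unboundedness is the main theorem of Brandenbursky, Kędra and Shelukhin [BKS], who also give cyclic subgroups on which the norm grows linearly. Their proof quotes the Gambaudo–Ghys construction for surface braid groups and then uses four ingredients:

- a family of syllable-counting quasimorphisms on the free group $F_2$;
- an injectivity theorem, proved by estimating an integral region by region;
- a case-by-case analysis of the braids traced by pairs of orbits of a flow, together with a theorem of Nielsen on commutators;
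- the theorem of Bardakov, Shpilrain and Tolstykh [BST] that primitive elements of $F_2$ are products of two palindromes.

Brandenbursky and Marcinkowski [BM1] gave a second proof, which covers all compact oriented surfaces and also the entropy norm. It relies on the hyperbolicity of the curve complex, on Bestvina–Fujiwara quasimorphisms, and on entropy estimates. I know of no proof simpler than these two.

### What is new

The contribution is the proof, together with the numerical bound. As in the earlier proofs, we average a quasimorphism over pairs of points. We choose the quasimorphism and the example so that each remaining difficulty is settled in a paragraph.

1. **Integrability.** Each occurrence of our pattern costs a unit of length, so the integrand is bounded. No estimate for the braiding of nearby points is needed.
2. **Autonomous maps.** The pattern forces a closed curve to cross itself. One homotopy then handles almost all pairs of orbits at once. Braid groups, primitive elements, palindromes and the case analysis all disappear.
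3. **Non-triviality.** Off a small set, the unit-time shears are translations by half a period. There the integrand for $g^n$ is exactly $0$ or $n$, so no injectivity theorem is needed.

The proof occupies Sections 2–5. It uses only Sard's theorem, basic integration theory and elementary topology. Section 6, which is not needed for the Theorem, recovers two further results of [BKS].

### Borrowed ideas

Averaging is due to Gambaudo and Ghys [GG]; see also Polterovich [P]. From [BKS] I take the difference map $(x,y)\mapsto x-y$, the invariance under inverting generators, and the use of words in two shears. Counting quasimorphisms are due to Brooks [Bro]. Calegari [C] used them to distinguish simple from non-simple curves, and [BM2] uses them for primitive elements. Brandenbursky [Bra] applied quasimorphisms vanishing on simple curves to the autonomous norm in genus at least two. The property of cutting sequences behind Lemma 1(iii) is classical (compare [S]), and Lemma 2 is Gottlieb's observation [Go]. No result of these papers is assumed below.

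## 2. Counting in the punctured torus

Let $P=T\setminus\{0\}$. It consists of the open square $Q=(0,1)^2$, one vertical edge and one horizontal edge. Its fundamental group is the free group $F=\langle a,b\rangle$ on the horizontal and vertical loops through the centre of $Q$.

A path $\gamma$ in $P$ with ends in $Q$ defines an element $[\gamma]\in F$, obtained by joining its ends to the centre inside $Q$. If $\gamma$ is transverse to the edges, then $[\gamma]$ is represented by its *cutting sequence*. This records $a^{\pm1}$ at each crossing of the vertical edge and $b^{\pm1}$ at each crossing of the horizontal edge, with the sign giving the direction.

The *shape* of $w\in F$ is obtained from its reduced word by replacing each $a^{\pm1}$ with $A$ and each $b^{\pm1}$ with $B$. Counting occurrences in the shape of $w$, put
$$\varphi(w)=\#(AABB)-\#(BBAA).$$
Inversion reverses the shape, so $\varphi(w^{-1})=-\varphi(w)$. Note that two occurrences of $AABB$ never overlap, and neither do two occurrences of $BBAA$.

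**Lemma 1.**

(i) *For all $v,w\in F$ we have $|\varphi(vw)-\varphi(v)-\varphi(w)|\le3$.*

(ii) *If $\gamma$ is a piecewise smooth path in $P$ with ends in $Q$, then $|\varphi([\gamma])|\le\operatorname{length}(\gamma)$.*

(iii) *If $c$ is a constant loop or a smooth simple loop in $P$, based in $Q$, then $|\varphi([c]^p)|\le6$ for all $p\ge0$.*

*Proof.* (i) Suppose first that $vw$ is reduced as written. At most one occurrence of each pattern straddles the junction, so the error is at most $1$. In general, write $v=v'm$ and $w=m^{-1}w'$, with these two products and $v'w'$ reduced as written. Apply the first case three times and use $\varphi(m^{-1})=-\varphi(m)$.

(ii) Perturb $\gamma$, changing its length arbitrarily little, so that it is transverse to the edges. Reduce its cutting sequence. An $AA$ in the shape comes from two crossings of the vertical edge in the same direction, between which all letters cancel. Between these crossings, a lift of $\gamma$ to $\mathbb R^2$ travels from one vertical line of the integer grid to the next. This part of $\gamma$ therefore has length at least $1$. Since occurrences of the same pattern are disjoint, each of the two counts lies between $0$ and $\operatorname{length}(\gamma)$.

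(iii) We may assume $[c]\ne1$. Among the smooth simple loops freely homotopic to $c$ in $P$ and transverse to the edges, take one with the fewest crossings. Let $v$ be its cutting sequence. The edges cut this loop into disjoint arcs in the square $[0,1]^2$, one for each pair of cyclically consecutive letters of $v$.

A cancelling pair would give an arc with both ends on the same side of the square. An innermost such arc could be pushed across that side, keeping the loop simple and removing two crossings. So $v$ is cyclically reduced, and $v^p$ is reduced as written.

An $AA$ in the shape of $v^p$ gives an arc joining the left and right sides. A $BB$ gives an arc joining the top and bottom. Two such arcs would meet, so $AA$ and $BB$ do not both occur, and $\varphi(v^p)=0$. Finally, $[c]^p=mv^pm^{-1}$ for some $m\in F$. Apply (i) twice. ∎

## 3. Averaging over pairs of points

**Lemma 2.** *Let $K_t,K'_t\colon P\to P$, for $0\le t\le1$, be two homotopies from the identity to the same map. For each $z\in P$, the paths $K_t(z)$ and $K'_t(z)$ are homotopic with fixed ends.*

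*Proof.* Run the first homotopy and then the second backwards. This gives a homotopy $L_t$ from the identity to itself. For any loop $c$ based at $z$, the map $(s,t)\mapsto L_t(c(s))$ shows that the loop $L_t(z)$ commutes with $c$ in $\pi_1(P,z)\cong F$. The centre of $F$ is trivial, so the loop $L_t(z)$ is null-homotopic. ∎

Let $f\in\operatorname{Ham}(T)$ and choose a piecewise smooth isotopy $f_t$ from the identity to $f$. For $x\ne y$, the *relative track*
$$t\longmapsto f_t(x)-f_t(y)$$
is a path in $P$. For $(x,y)$ in an open set of full measure, both its ends lie in $Q$. It then defines an element $w_f(x,y)\in F$, which is locally constant in $(x,y)$. This element does not depend on the isotopy, by Lemma 2 applied to $K_t(z)=f_t(y+z)-f_t(y)$ at $z=x-y$. Define
$$\Phi(f)=\int_{T\times T}\varphi\big(w_f(x,y)\big)\,dx\,dy .$$
The integrand is bounded, by Lemma 1(ii).

Concatenating isotopies gives $w_{f'f}(x,y)=w_f(x,y)\,w_{f'}(f(x),f(y))$ almost everywhere. Since $f$ preserves area, Lemma 1(i) yields
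$$|\Phi(f'f)-\Phi(f')-\Phi(f)|\le3. \tag{1}$$

## 4. Autonomous maps

**Lemma 3.** *If $h$ is autonomous, then $\Phi(h^n)/n\to0$ and $|\Phi(h)|\le3$.*

*Proof.* Let $h=h_1$, where $h_t$ is the flow of $H$, and let $M$ be the maximal speed of this flow.

By Sard's theorem, the critical values of $H$ form a null set. Its preimage in $\{dH\ne0\}$ is null too, because $H$ is a submersion there. So almost every point is critical or lies on a regular level, and its orbit is then a point or a smooth simple loop. Each orbit has area zero. Hence for almost every $(x,y)$, the points $x$ and $y$ lie on two disjoint orbits of this kind, and $h^n(x)-h^n(y)\in Q$ for all $n\ge0$.

Fix such a pair. Let $\sigma$ and $\tau$ be the least periods of $x$ and $y$, taking the period of a stationary point to be $1$. Since the orbits are disjoint,
$$G(s,t)=h_s(x)-h_t(y)$$
maps the whole plane into $P$. It has periods $(\sigma,0)$ and $(0,\tau)$.

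The relative track for $h^n$ is the image under $G$ of the segment from $(0,0)$ to $(n,n)$. Put $p=\lfloor n/\sigma\rfloor$ and $q=\lfloor n/\tau\rfloor$, and deform this segment into the broken line
$$(0,0)\to(p\sigma,0)\to(p\sigma,q\tau)\to(n,n).$$
We obtain
$$w_{h^n}(x,y)=[c]^p\,[d]^q\,[r].$$
Here $c(s)=h_s(x)-y$ for $0\le s\le\sigma$ and $d(t)=x-h_t(y)$ for $0\le t\le\tau$. Each is a constant or simple loop. The remaining path $r$ has length at most $M(\sigma+\tau)$. By the three parts of Lemma 1, $\varphi(w_{h^n}(x,y))$ is bounded independently of $n$.

Thus $\varphi(w_{h^n})/n\to0$ almost everywhere. Also $|\varphi(w_{h^n})|/n\le2M$ by Lemma 1(ii). Dominated convergence gives $\Phi(h^n)/n\to0$. By (1) we have $|\Phi(h^n)-n\Phi(h)|\le3(n-1)$. Dividing by $n$ and letting $n\to\infty$ gives $|\Phi(h)|\le3$. ∎

## 5. The example

**Lemma 4.** *For every $n\ge1$ we have $\Phi(g^n)\ge6n/25$.*

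*Proof.* Use the isotopy that runs the flows $\alpha,\beta,\alpha,\beta$ for times $2,2,1,1$, and repeats this $n$ times. Under $\alpha_t$, the difference $x-y$ moves horizontally with constant velocity $u(x_2)-u(y_2)$. Under $\beta_t$, it moves vertically with constant velocity $u(x_1)-u(y_1)$. Its speed is at most $1$, so Lemma 1(ii) gives $|\varphi(w_{g^n})|\le6n$.

Call $(x,y)$ *good* if all four coordinates lie in $[\varepsilon,\frac12-\varepsilon]\cup[\frac12+\varepsilon,1-\varepsilon]$. The remaining pairs have measure at most $16\varepsilon$. For a good pair, the numbers
$$i=|u(x_2)-u(y_2)|,\qquad j=|u(x_1)-u(y_1)|$$
belong to $\{0,1\}$. Both equal $1$ on exactly a quarter of the good pairs.

The map $\alpha_1$ translates both points of a good pair by $(\frac12,0)$, and $\beta_1$ translates both by $(0,\frac12)$. So after each unit of time the pair is still good, and $x-y$, $i$ and $j$ are unchanged. Therefore, for a good pair with $x-y\in Q$, the element $w_{g^n}(x,y)$ is a product of $n$ blocks of the form
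$$a^{\pm2i}\,b^{\pm2j}\,a^{\pm i}\,b^{\pm j}.$$

If $ij=0$, this product is a power of one generator, and $\varphi=0$. If $i=j=1$, it is reduced and has shape $(AABBAB)^n$. That shape contains $AABB$ exactly $n$ times and does not contain $BBAA$, so $\varphi=n$. Hence
$$\Phi(g^n)\ \ge\ \tfrac14(1-16\varepsilon)\,n-16\varepsilon\cdot6n\ =\ \big(\tfrac14-100\varepsilon\big)n\ =\ \tfrac{6}{25}\,n. \qquad ∎$$

**Proof of the Theorem.** Suppose $g^n$ is a product of $k$ autonomous maps. By Lemma 4, inequality (1) and Lemma 3,
$$\tfrac6{25}\,n\le\Phi(g^n)\le3k+3(k-1)<6k.$$
So $k>n/25$. The upper bound holds because $g$ is a product of four autonomous maps. ∎

## 6. Two complements

The following two statements are also due to [BKS], apart from the numerical bound. Both follow quickly from the same construction.

**Proposition 5.** *The Theorem also holds for the word norm defined by the $C^0$-closure in $\operatorname{Ham}(T)$ of the set of autonomous maps.*

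*Proof.* We first show that $\Phi(f)=0$ if $f$ moves every point by less than $1/100$. Fix $y$. The map $K(z)=f(y+z)-f(y)$ of $P$ moves every point by less than $1/50$. Let $\rho_s\colon P\to P$, with $\rho_0=\mathrm{id}$, push the punctured disc of radius $1/10$ about $0$ radially onto its boundary and fix all other points.

Join the identity to $K$ in three stages. First follow $\rho_s$. Then follow the shortest segments from $\rho_1(z)$ to $K(\rho_1(z))$, which avoid $0$. Finally follow $K\circ\rho_{1-s}$. By Lemma 2, the resulting path of $z$ represents $w_f(y+z,y)$ whenever the latter is defined.

This path stays within $1/10+1/50$ of $z$. So its lift has diameter less than $1$, even after a small perturbation making it polygonal and transverse to the edges. By the proof of Lemma 1(ii), its shape contains no $AA$. Thus $\Phi(f)=0$.

Now let $h$ lie in the closure. Then $h=fh'$, with $f$ as above and $h'$ autonomous. By (1) and Lemma 3, $|\Phi(h)|\le6$. Every power $h^n$ also lies in the closure, so $\Phi(h^n)/n\to0$. As before, (1) gives $|\Phi(h)|\le3$, and the proof of the Theorem applies unchanged. ∎

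**Proposition 6.** *The space of homogeneous quasimorphisms on $\operatorname{Ham}(T)$ that vanish on all autonomous maps is infinite dimensional.*

*Proof.* For $k\ge2$, put $\varphi_k=\#(BA^kBB)-\#(BBA^kB)$. The two patterns are reverses of each other, and each contains both $AA$ and $BB$. At most $k+2$ occurrences of either pattern straddle a junction, and different occurrences of one pattern have disjoint blocks $A^k$. So Lemma 1 holds for $\varphi_k$, with the constants $3$ and $6$ multiplied by $k+2$.

Sections 3 and 4 then give a quasimorphism $\Phi_k$ whose homogenization $\overline\Phi_k(f)=\lim_n\Phi_k(f^n)/n$ vanishes on autonomous maps.

For $l\ge2$, let $g_l=\beta_1\alpha_1\beta_2\alpha_l$. On the shape $(A^lBBAB)^n$, the function $\varphi_k$ equals $n-1$ if $k=l$ and $0$ otherwise. The computation of Lemma 4 gives
$$\big|\overline\Phi_k(g_l)-\tfrac14\delta_{kl}\big|\le4\varepsilon+16\varepsilon(l+4).$$
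The functions $\overline\Phi_k$ do not depend on $\varepsilon$. Given $N$, choose $\varepsilon$ so small that the matrix $\big(\overline\Phi_k(g_l)\big)_{2\le k,l\le N}$ is invertible. Then $\overline\Phi_2,\dots,\overline\Phi_N$ are linearly independent. ∎
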